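\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=1.4in,top=1.0in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vol}{\mathrm{Vol\,}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bbeta}{\widetilde{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{\textsf{the complexity of matroid polytope volumes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for the problem of computing the volume of a matroid polytope. On a minor-closed class of matroids representable over a fixed finite field, the problem is $\sP$-hard if the class contains all planar graphs, and it is solvable in polynomial time otherwise. In particular, computing the degree of a torus orbit closure in the Grassmannian is $\sP$-hard. The same dichotomy holds for the independent set polytope. We also compute both volumes in time polynomial in the number of bases, answering a question of De Loera, Haws, and K\"oppe. The hardness proof rests on congruences between volumes and beta invariants.
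\end{abstract}

\section{\textsf{introduction.}}

The matroid polytope $P_M$ is the convex hull of the indicator vectors of the bases of a matroid $M$. When $M$ comes from a point of a Grassmannian, the normalized volume of $P_M$ is the degree of the torus orbit closure of that point. Ardila, Benedetti, and Doker \cite{ABD} expressed this volume as a signed sum of products of beta invariants. Their sum is very long, and one would like to know whether the volume can be found efficiently. For example, the number of vertices of the spanning tree polytope of a graph is a determinant. Is there a comparable formula for its volume?

We show that there is none unless every problem in $\sP$ can be solved in polynomial time, and we locate the boundary between the hard and the easy cases. Fix a finite field and a minor-closed class $\CC$ of matroids representable over it. Our main result, Theorem \ref{th:dichotomy}, says that computing $\vol P_M$ on $\CC$ is $\sP$-hard if $\CC$ contains the matroids of all planar graphs, and takes polynomial time in every other case. The hardness comes from reading the formula of \cite{ABD} modulo a prime, where almost all of its terms cancel. This is done in Theorem \ref{th:congruence} and Proposition \ref{prop:two}, and applied to planar graphs in Theorem \ref{th:planar}.

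Volumes of special matroid polytopes were computed by Stanley \cite{St} and by Lam and Postnikov \cite{LP}. De Loera, Haws, and K\"oppe \cite{DHK} gave an algorithm which is polynomial when the rank is fixed. They asked whether one can compute the Ehrhart polynomial in time polynomial in the number of bases when the rank varies; see Haws \cite{Haws}. Theorem \ref{th:bases} shows that one can. Ashraf \cite{As} showed that the volume of a sparse paving matroid is equivalent to its number of circuit-hyperplanes. This is a source of hard instances, but it does not address graphs or a fixed finite field.

Computing volumes of general polytopes is $\sP$-hard by work of Dyer and Frieze \cite{DyF} and of Brightwell and Winkler \cite{BW}; we borrow from the latter the idea of working modulo many primes. The model for our dichotomy is the Tutte polynomial, which is hard on planar graphs by Vertigan \cite{Ve} and easy on matroids of bounded branch-width over a finite field by Hlin\v{e}n\'y \cite{Hl}. The structural input is the grid theorem of Geelen, Gerards, and Whittle \cite{GGW}.

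We treat the independent set polytope $I_M$ together with $P_M$. Hardness always refers to polynomial-time Turing reductions, and graphs may have parallel edges. Our reference for matroid theory is \cite{Ox}.

\section{\textsf{volumes modulo a prime}}\label{sec:congruence}

Let $M$ be a matroid with rank function $r$ on a set $E$ of size $n$. For $x\in\R^E$ write $x(S)=\sum_{e\in S}x_e$. By a theorem of Edmonds \cite{Ed},
\[
I_M=\{x\in\R_{\geq0}^E : x(S)\leq r(S)\text{ for all }S\subseteq E\},\qquad
P_M=\{x\in I_M: x(E)=r(E)\}.
\]
We measure a polytope in its affine span, with respect to the lattice of integer points. If $M$ is connected and $n\geq2$, these polytopes have dimensions $n$ and $n-1$, and their \emph{normalized volumes} are the integers
\[
v_0(M)=n!\,\vol I_M,\qquad v_1(M)=(n-1)!\,\vol P_M .
\]
The letter $\eps$ will always denote the index $0$ or $1$.

The \emph{signed beta invariant} and the \emph{beta invariant} of $M$ are
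\[
\bbeta(M)=-\sum_{X\subseteq E}(-1)^{|X|}r(X),\qquad \beta(M)=(-1)^{r(E)+1}\bbeta(M).
\]
We use the following facts about matroids with at least two elements \cite{Br,Cr}. The invariant $\beta$ vanishes exactly on disconnected matroids. On connected matroids it is unchanged by series and parallel extensions, and it is multiplicative under $2$-sums. It equals $1$ for a connected series-parallel matroid, and $k-1$ for the wheel with $k$ spokes.

Put $y_\emptyset=0$ and $y_I=\bbeta(M/(E-I))$ for nonempty $I\subseteq E$. These are the coefficients in the signed Minkowski decompositions of $P_M$ and $I_M$ found in \cite{ABD}, which lead to the following formula.

\begin{theorem}\label{th:ABD}\cite[Sections 3 and 4]{ABD}
Let $M$ be connected with $n\geq 2$, and let $N=n-\eps$. Then
\[
v_\eps(M)=\sum_{(I_1,\ldots,I_N)}y_{I_1}\cdots y_{I_N},
\]
where the sum is over the $N$-tuples of subsets of $E$ such that $|\bigcup_{i\in K}I_i|\geq |K|+\eps$ for every nonempty $K\subseteq[N]$.
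\end{theorem}

\begin{lemma}\label{lem:y}
\begin{enumerate}
\item[(a)] The $y_I$ are the unique numbers with $y_\emptyset=0$ such that $r(X)=\sum_{I\cap X\neq\emptyset}y_I$ for all $X\subseteq E$.
\item[(b)] If $A\subseteq E$ is nonempty then $\sum_{I\supseteq A}y_I=\bbeta(M|A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition can be rewritten as $y_I=\sum_{J\subseteq I}(-1)^{|I-J|}(r(E)-r(E-J))$. By M\"obius inversion this is equivalent to $\sum_{I\subseteq J}y_I=r(E)-r(E-J)$ for all $J$, which gives (a). For (b), substitute (a) into the definition of $\bbeta(M|A)$. The coefficient of $y_I$ is
\[
-\sum_{X\subseteq A,\ X\cap I\neq\emptyset}(-1)^{|X|}=\sum_{X\subseteq A-I}(-1)^{|X|},
\]
which is $1$ if $A\subseteq I$ and $0$ otherwise.
\end{proof}

Given positive integer weights $w$ on $E$, let $M^w$ be the matroid obtained by replacing each $e\in E$ with $w(e)$ parallel elements. If $M$ is the matroid of a planar graph then so is $M^w$.

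\begin{theorem}\label{th:congruence}
Let $M$ be connected with $n\geq2$, let $p$ be a prime, and suppose that $w(E)-\eps=q_1+\cdots+q_c$, where each $q_i$ is a power of $p$. Then
\[
v_\eps(M^w)\equiv\sum_{(J_1,\ldots,J_c)}y_{J_1}\cdots y_{J_c}\pmod p,
\]
where the sum is over the $c$-tuples of subsets of $E$ such that
\[
w\Big(\bigcup_{i\in K}J_i\Big)\geq \eps+\sum_{i\in K}q_i\qquad\text{for every nonempty }K\subseteq[c].
\]
\end{theorem}

\begin{proof}
Let $\pi$ be the projection from the ground set of $M^w$ to $E$. The rank of $X$ in $M^w$ is $r(\pi(X))$, and $\pi(X)$ meets $I$ exactly when $X$ meets $\pi^{-1}(I)$. By Lemma \ref{lem:y}(a), the coefficient of $\pi^{-1}(I)$ in $M^w$ is $y_I$, and all other coefficients of $M^w$ are zero. Put $N=w(E)-\eps$. By Theorem \ref{th:ABD}, $v_\eps(M^w)$ is the sum of $y_{I_1}\cdots y_{I_N}$ over the $N$-tuples of subsets of $E$ with $w(\bigcup_{i\in K}I_i)\geq|K|+\eps$ for all nonempty $K$.

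Divide the $N$ positions into blocks of sizes $q_1,\ldots,q_c$, and let the $p$-group $\prod_i\Z/q_i\Z$ act by rotating each block. The action preserves the set of tuples and the summand, so modulo $p$ only the fixed tuples contribute. A fixed tuple has a constant value $J_i$ on the $i$th block. Its summand is $\prod_i y_{J_i}^{q_i}$, which is congruent to $\prod_i y_{J_i}$. Among the sets of positions that meet a given collection of blocks, the strongest inequality comes from the union of those blocks. This gives the stated conditions.
\end{proof}

When $c=1$ the only admissible set is $J_1=E$.

\begin{cor}\label{cor:beta}
Let $M$ be connected with $n\geq2$. If $w(E)-\eps$ is a power of the prime $p$, then $v_\eps(M^w)\equiv\bbeta(M)\pmod p$.
\end{cor}

\begin{exa}
The octahedron $P_{U_{2,4}}$ has normalized volume $4$, and $\bbeta(U_{2,4})=-2$; these agree modulo $3$. The spanning tree polytope of $K_4$ has normalized volume $42$, and $\bbeta=2$; these agree modulo $5$. Finally, $v_0(U_{2,3})=5$ and $\bbeta(U_{2,3})=-1$ agree modulo $3$.
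\end{exa}

We make two comments on Corollary \ref{cor:beta}.

\begin{itemize}
\item For a torus orbit closure of dimension $p$, the congruence also follows from Speyer's theorem \cite{Sp} that $\beta$ is the coefficient of the hook in its Schubert expansion. Indeed, hooks are the only shapes with $p$ boxes whose number of standard tableaux is prime to $p$.

\item Using several primes, one recovers $\beta(M)$ from the volumes of small parallel extensions of $M$. Annan \cite{An} proved that $\beta$ is $\sP$-hard on graphs, so the volume is too. For the dichotomy we need planar graphs, on which we do not know the complexity of $\beta$. We therefore turn to the case $c=2$.
\end{itemize}

\section{\textsf{restrictions and contractions}}\label{sec:two}

We now move one unit of weight between two large parallel classes and record how the volume changes. For a nonempty proper subset $A\subset E$ define
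\[
\theta(A)=\bbeta(M|A)\,\bbeta(M/A)=(-1)^{r(E)}\beta(M|A)\,\beta(M/A).
\]

Let $M$ be connected with $n\geq3$, and fix two distinct elements $e,f\in E$. Let $u$ be a weight function with $u(e)=u(f)=0$ which takes positive even values on the other elements, and put $W=u(E)$. For an even integer $j$ with $0\leq j\leq W$, define
\[
\mathcal A_j=\{A\subset E: e\in A,\ f\notin A,\ u(A)=j\},\qquad
\Theta_\eps(j)=\sum_{A\in\mathcal A_j}\big(\theta(A)-\eps\,\theta(E-A)\big).
\]

\begin{prop}\label{prop:two}
Let $p>W+1$ be a prime. Let $w$ and $w'$ agree with $u$ on $E-\{e,f\}$, and put
\begin{align*}
w(e)&=p-j+1, & w(f)&=p-W+j+\eps-1,\\
w'(e)&=p-j, & w'(f)&=p-W+j+\eps.
\end{align*}
Then $v_\eps(M^{w'})-v_\eps(M^w)\equiv2\,\Theta_\eps(j)\pmod p$.
\end{prop}

\begin{proof}
Both weight functions are positive and have total $2p+\eps$. Call a set \emph{heavy} if its weight is at least $p+\eps$. Theorem \ref{th:congruence} with $q_1=q_2=p$ says that each of the two volumes is congruent to the sum of $y_Iy_J$ over the ordered pairs of heavy sets with $I\cup J=E$.

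A set containing both $e$ and $f$ is heavy for both weight functions, and a set containing neither is heavy for neither. Now suppose that $e\in A$ and $f\notin A$. Since $u(A)$ and $j$ are even, heaviness is decided by the following table.
\[
\begin{array}{c|cc}
 & \text{heavy for }w & \text{heavy for }w'\\ \hline
A & u(A)\geq j & u(A)\geq j+\eps\\
E-A & u(A)<j & u(A)\leq j
\end{array}
\]
So in passing from $w$ to $w'$, the sets $E-A$ with $A\in\mathcal A_j$ become heavy. If $\eps=1$, the sets $A\in\mathcal A_j$ stop being heavy. Nothing else changes.

A pair that we gain consists of one set $E-A$ with $A\in\mathcal A_j$ and a set $I\supseteq A$ which is heavy for $w'$, in either order. Every $I\supsetneq A$ is heavy for $w'$, and $A$ itself is heavy exactly when $\eps=0$. By Lemma \ref{lem:y}(b), the total gain is
\[
2\sum_{A\in\mathcal A_j}y_{E-A}\big(\bbeta(M|A)-\eps\,y_A\big)
=2\sum_{A\in\mathcal A_j}\big(\theta(A)-\eps\,y_Ay_{E-A}\big).
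\]

We lose pairs only when $\eps=1$. Such a pair consists of one set $A\in\mathcal A_j$ and a set $J\supseteq E-A$ which is heavy for $w$. Every such $J$ is heavy except $E-A$ itself. The total loss is therefore
\[
2\eps\sum_{A\in\mathcal A_j}y_A\big(\bbeta(M|(E-A))-y_{E-A}\big)
=2\eps\sum_{A\in\mathcal A_j}\big(\theta(E-A)-y_Ay_{E-A}\big).
\]
Subtracting gives the result.
\end{proof}

\begin{exa}
Let $M=U_{2,3}$, with weight $2$ on its third element, and take $\eps=1$, $j=0$ and $p=5$. Then $\mathcal A_0$ consists of the set $\{e\}$, and $\Theta_1(0)=1$. The matroids $M^w$ and $M^{w'}$ have rank two, with parallel classes of sizes $(6,3,2)$ and $(5,4,2)$. Their normalized volumes are $319$ and $451$, and the difference $132$ is congruent to $2$ modulo $5$.
\end{exa}

\begin{cor}\label{cor:oracle}
Given an oracle for $v_\eps$ on the parallel extensions of $M$, one can compute $\Theta_\eps(j)$ in time polynomial in $n$ and $W$.
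\end{cor}

\begin{proof}
Every minor of $M$ has $|\bbeta|\leq n2^n\leq4^n$, so $|\Theta_\eps(j)|\leq2^{5n+1}$. Apply Proposition \ref{prop:two} to the first $5n+2$ primes larger than $W+1$. They are odd, their sizes are polynomial in $n$ and $W$, and their product exceeds $2^{5n+2}$. The Chinese remainder theorem then determines $\Theta_\eps(j)$.
\end{proof}

\section{\textsf{planar graphs}}\label{sec:planar}

Vadhan \cite{Va} proved that counting the vertex covers of a planar graph is $\sP$-hard. In this section we express that number through the sums $\Theta_\eps(j)$ for a second planar graph.

The number of vertex covers is multiplicative over components. So let $\Gamma$ be a connected simple graph with $m\geq2$ edges, drawn on the sphere. We begin by threading a curve through it.

\begin{lemma}\label{lem:curve}
One can find in polynomial time a simple closed curve $\gamma$, with a marked point $x_a$ for each vertex $a$ of $\Gamma$ and a marked point $x_{a,g}$ for each incidence of a vertex $a$ with an edge $g$, together with the following arcs.
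\begin{enumerate}
\item[(a)] The \emph{inner arcs} join $x_{a,g}$ to $x_{b,g}$ for each edge $g=ab$. They lie in one disc bounded by $\gamma$ and are pairwise disjoint.
\item[(b)] The \emph{outer arcs} join $x_a$ to $x_{a,g}$ for each incidence. They lie in the other disc and meet only at common endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
The medial graph of $\Gamma$ is connected, and it can be drawn so that it meets $\Gamma$ only at its own vertices, which are the midpoints of the edges of $\Gamma$. Choose a spanning tree of the medial graph, and let $\gamma$ be the boundary of a thin neighborhood of that tree. Each edge $g=ab$ crosses $\gamma$ at two points $x_{a,g}$ and $x_{b,g}$, and the part of $g$ between them is the inner arc. For each vertex $a$, push $\gamma$ outward alongside one of the edges at $a$ until it touches $a$, and set $x_a=a$. The remaining parts of the edges are the outer arcs.
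\end{proof}

The $m$ inner arcs cut their disc into $m+1$ \emph{inner regions}, whose adjacencies form a tree. Likewise the $2m$ outer arcs cut the other disc into $2m+1$ \emph{outer regions}. The outer arcs form a forest, so each outer region has a segment of $\gamma$ on its boundary. A marked point $x$ on $d_x$ outer arcs lies on the boundary of $d_x+1$ outer regions. Here $d_{x_a}=\deg a$ and $d_{x_{a,g}}=1$.

We build a plane graph $G$ in three steps. The curve and the arcs only guide the drawing; they are not edges of $G$.

\begin{enumerate}
\item In each inner region draw a cycle that follows its boundary. For each edge $g$ of $\Gamma$, let the two cycles on the two sides of its inner arc share one vertex $c_g$, at the middle of the arc. Call the set of all these cycle edges $A_0$.

\item Make each marked point $x$ a vertex, and join it to the cycles by a pair of edges $\pi_x$. A point $x_a$ is joined to the two ends of an edge of the cycle facing it. A point $x_{a,g}$ is joined to the two neighbors of $c_g$ facing it, one on each cycle through $c_g$.

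\item Put a vertex in each outer region. Join it to every marked point on the boundary of the region. Also join it, across a segment of $\gamma$, to one vertex of a cycle; we call this edge its \emph{anchor}. Call the set of edges added in this step $A_1$.
\end{enumerate}

We subdivide the cycles enough that the cycle vertices used by different pairs $\pi_x$ and by the anchors are all distinct, none of them is a $c_g$, and each cycle has at least three vertices other than the $c_g$. The graph $G$ has $O(m)$ edges. Let $M$ be its matroid and $E$ its edge set. For a set $X$ of marked points, put
\[
A_X=A_0\cup\bigcup_{x\in X}\pi_x .
\]

\begin{lemma}\label{lem:inner}
We have $\beta(M|A_X)=\prod_g\kappa_g$, where $\kappa_g$ is $0$, $1$ or $3$ according as $X$ contains zero, one or two ends of the inner arc of $g$.
\end{lemma}

\begin{proof}
If $X$ contains neither end of the inner arc of $g$, then $c_g$ is a cut vertex of $A_X$, and both sides are zero. Assume that this never happens. A point $x_a\in X$ only adds a path of length two parallel to an edge, so we may ignore these points.

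Let $s,s'$ be the neighbors of $c_g$ on one of its cycles and $t,t'$ its neighbors on the other, labeled so that the two ends of the inner arc are joined to $s,t$ and to $s',t'$ respectively. Let $H_g$ consist of the four edges at $c_g$, two new edges $ss'$ and $tt'$, and the pairs $\pi_x$ for the ends $x$ of the arc that lie in $X$. In the two cycles, replace the paths $sc_gs'$ and $tc_gt'$ by the edges $ss'$ and $tt'$, and do this for every $g$. The adjacencies of the inner regions form a tree, so $M|A_X$ is the iterated $2$-sum of the shortened cycles and the graphs $H_g$ along the new edges.

A cycle has $\beta=1$. If $X$ contains one end of the arc, $H_g$ is a subdivided fan with center $c_g$, so $\beta=1$. If $X$ contains both ends, $H_g$ is a subdivided wheel with four spokes, so $\beta=3$.
\end{proof}

Taking $X$ to be the set of all marked points, we see that $G-A_1$ is $2$-connected once its isolated vertices are removed. Each of those vertices has at least two neighbors in the rest of $G$, so $M$ is connected.

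\begin{lemma}\label{lem:outer}
If some outer arc has both ends in $X$, then $\beta(M/A_X)=0$. If every outer arc has exactly one end in $X$, then $\beta(M/A_X)=1$.
\end{lemma}

\begin{proof}
Contracting $A_X$ merges the cycles and the points of $X$ into one vertex $*$, and creates no loops. Deleting $*$ leaves the incidence graph $K$ between the outer regions and the marked points not in $X$. Every vertex of $K$ is adjacent to $*$, through its anchor or its pair $\pi_x$.

If an outer arc has both ends in $X$, no path in $K$ joins the regions on its two sides. Then $*$ is a cut vertex, and $\beta=0$.

Suppose that every outer arc has exactly one end in $X$, and let $h$ be the number of marked points not in $X$. The two regions next to an outer arc are both adjacent in $K$ to the end outside $X$, so $K$ is connected. It has $2m+1+h$ vertices and $\sum_{x\notin X}(d_x+1)=2m+h$ edges, so it is a tree. A tree with all its vertices joined to $*$ is series-parallel, as one sees by reducing one leaf at a time. Hence $\beta=1$.
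\end{proof}

\begin{theorem}\label{th:planar}
For $2$-connected planar graphs, computing $\vol P_M$ is $\sP$-hard, and so is computing $\vol I_M$.
\end{theorem}

\begin{proof}
Given $\Gamma$, construct $G$ and $M$ as above. Choose $e\in A_0$ and $f\in A_1$, put $L=4m+|A_0|$, and give the other edges these weights:
\[
\begin{array}{c|cccc}
\text{edge in} & \pi_{x_{a,g}} & \pi_{x_a} & A_0-e & A_1-f\\ \hline
u & 2 & 2L\deg a & 2L^2 & 2L^3
\end{array}
\]
The total weight $W$ is polynomial in $m$. For $m\leq k\leq2m$ let
\[
j_k=2\big(2k+2(2m-k)L+(|A_0|-1)L^2\big),
\]
so that $j_k\leq W$. The first three kinds of edges contribute at most $4m$, $4m$ and $|A_0|-1$ to the first three digits of $u(A)/2$ in base $L$, so there are no carries. Therefore every $A\in\mathcal A_{j_k}$ satisfies $A_0\subseteq A\subseteq E-A_1$.

For such a set $A$, each anchor is a pendant edge of $E-A$. So $M|(E-A)$ is disconnected and $\theta(E-A)=0$. Also, if $A$ contains just one edge of some pair $\pi_x$, then that edge is pendant in $A$ and $\theta(A)=0$. Only the sets $A_X$ remain. Comparing digits, $A_X\in\mathcal A_{j_k}$ if and only if
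\begin{equation}\label{eq:digits}
X\text{ contains exactly $k$ points }x_{a,g}\qquad\text{and}\qquad\sum_{x_a\in X}\deg a=2m-k.
\end{equation}

Condition (\ref{eq:digits}) gives $\sum_{x\in X}d_x=2m$, which is the number of outer arcs. Thus either some outer arc has both ends in $X$, or every outer arc has exactly one. By Lemma \ref{lem:outer} only the second case contributes, and then $\beta(M/A_X)=1$. In this case $X$ is determined by the set $U=\{a:x_a\notin X\}$, because $x_{a,g}\in X$ exactly when $a\in U$. Every set $U$ of vertices arises from one such $X$, and (\ref{eq:digits}) becomes $\sum_{a\in U}\deg a=k$.

By Lemma \ref{lem:inner}, $\beta(M|A_X)$ vanishes unless $U$ is a vertex cover of $\Gamma$. If it is one, then exactly $k-m$ edges have both ends in $U$, and $\beta(M|A_X)=3^{k-m}$. We conclude that, for either value of $\eps$,
\[
\Theta_\eps(j_k)=(-1)^{r(E)}\,3^{k-m}\cdot\#\Big\{\text{vertex covers $U$ of $\Gamma$ with }\sum_{a\in U}\deg a=k\Big\}.
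\]
Every vertex cover is counted for exactly one $k$ between $m$ and $2m$. Parallel extensions of $G$ are planar and $2$-connected. So by Corollary \ref{cor:oracle}, an oracle for either volume on such graphs counts the vertex covers of $\Gamma$ in polynomial time.
\end{proof}

Let $X_p$ be the torus orbit closure of a point $p$ in a complex Grassmannian. If the matroid $M$ of $p$ is connected, the degree of $X_p$ in the Pl\"ucker embedding is $v_1(M)$; see \cite{GGMS} and \cite[Section 3]{ABD}. Taking $p$ to be the row space of a signed incidence matrix gives the following.

\begin{cor}
Computing the degree of $X_p$ is $\sP$-hard, even when $p$ is the row space of the signed incidence matrix of a planar graph.
\end{cor}

\section{\textsf{counting lattice points}}\label{sec:algorithms}

We now give two algorithms. Each one counts, for a given $t\leq n$, the lattice points of $tI_M$ with a prescribed coordinate sum. This counts the lattice points of $tI_M$ and of $tP_M$ for $t=0,\ldots,n$. Interpolation then gives the two Ehrhart polynomials, whose leading coefficients are the volumes.

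The first algorithm uses inclusion-exclusion over chains of cyclic flats. Expansions of this kind are due to Derksen and Fink \cite{DF} and Hampe \cite{Ham}, and Ashraf \cite{As} applied them to volumes. The point here is that the sum can be evaluated without listing the chains.

\begin{theorem}\label{th:bases}
Given the list of bases of $M$, one can compute the Ehrhart polynomials of $P_M$ and $I_M$ in time polynomial in $n$ and the number of bases.
\end{theorem}

\begin{proof}
The convolution formula of Kook, Reiner, and Stanton \cite{KRS} for the Tutte polynomial says that the number of bases is $\sum_{A\subseteq E}T_{M|A}(0,1)\,T_{M/A}(1,0)$. All terms are nonnegative integers, and the term of a cyclic flat is positive. So there are at most as many cyclic flats as bases. Every circuit is a fundamental circuit of some basis, so we can list the circuits. We can then list the cyclic flats, starting from $\cl(\emptyset)$ and repeatedly adding a circuit and taking the closure.

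Fix $x\in\{0,\ldots,t\}^E$ and consider the supermodular function $d(S)=x(S)-t\,r(S)$. Replacing $S$ by its closure does not decrease $d$, and neither does removing a coloop of $M|S$. Hence $d$ attains its maximum at a cyclic flat $Z^*$. Let $\mathcal V$ be the poset of cyclic flats with $d>0$; it is empty exactly when $x\in tI_M$. If $Z\in\mathcal V$, then
\[
d(\cl(Z\cup Z^*))\geq d(Z\cup Z^*)\geq d(Z)+d(Z^*)-d(Z\cap Z^*)\geq d(Z)>0.
\]
So when $\mathcal V$ is nonempty, the order-preserving maps $Z\leq\cl(Z\cup Z^*)\geq Z^*$ show that it is contractible. Summing over all chains of $\mathcal V$, including the empty one, we obtain
\begin{equation}\label{eq:chains}
\sum_{Z_1\subsetneq\cdots\subsetneq Z_k\text{ in }\mathcal V}(-1)^k=
\begin{cases}1&\text{if }x\in tI_M,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $c(a,s)$ be the coefficient of $z^s$ in $(1+z+\cdots+z^t)^a$. For a cyclic flat $Z$, let $g(Z,s)$ count, with sign $(-1)^k$, the pairs consisting of a chain of cyclic flats $Z_1\subsetneq\cdots\subsetneq Z_k=Z$ and a vector $x\in\{0,\ldots,t\}^Z$ such that $x(Z)=s$ and $x(Z_i)>t\,r(Z_i)$ for all $i$. Then $g(Z,s)=0$ for $s\leq t\,r(Z)$, and otherwise
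\[
g(Z,s)=-c(|Z|,s)-\sum_{Z'\subsetneq Z}\sum_{s'}g(Z',s')\,c(|Z-Z'|,s-s').
\]
This recursion runs in polynomial time. By (\ref{eq:chains}), the number of lattice points of $tI_M$ with coordinate sum $s$ is
\[
c(n,s)+\sum_Z\sum_{s'}g(Z,s')\,c(n-|Z|,s-s').\qedhere
\]
\end{proof}

For the second algorithm, let $M$ be represented by vectors over a finite field $\FF$. Write $V_S$ for the span of the vectors in $S$, and put $B_A=V_A\cap V_{E-A}$. A \emph{decomposition} of $M$ is a rooted binary tree of subsets of $E$ in which the root is $E$, the leaves are the singletons, and every other node is the disjoint union of its two children. Its \emph{width} is the largest dimension of $B_A$ over its nodes $A$. The matroid has a decomposition of width at most $k$ if and only if its branch-width is at most $k+1$. For fixed $k$ and $\FF$, such a decomposition can be found in polynomial time whenever it exists \cite{HO}.

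For $x\in\Z_{\geq0}^A$, define the \emph{profile} of $x$ to be the function
\[
\psi_x(U)=\min_{S\subseteq A}\big(t\dim(V_S+U)-x(S)\big)
\]
on the subspaces $U$ of $B_A$. Then $x\in tI_{M|A}$ if and only if $\psi_x(0)=0$, and in that case $0\leq\psi_x(U)\leq t\dim U$ for all $U$.

\begin{lemma}\label{lem:profile}
Let $A$ be the disjoint union of $A_1$ and $A_2$, let $x_i$ be the restriction of $x$ to $A_i$, and put $\Lambda=B_{A_1}+B_{A_2}$. Then $B_A\subseteq\Lambda$, and
\[
\psi_x(U)=\min_{U\subseteq Y\subseteq\Lambda}\Big(t\dim Y+\sum_{i=1}^2\big(\psi_{x_i}(Y_i)-t\dim Y_i\big)\Big),
\]
where $Y$ runs over subspaces and $Y_i=Y\cap B_{A_i}$.
\end{lemma}

\begin{proof}
The space $\Lambda+V_{E-A}+V_{A_2}$ is contained in $V_{E-A_1}$, and symmetrically. So if $v_i\in V_{A_i}$ and $v_1+v_2\in\Lambda+V_{E-A}$, then $v_i\in B_{A_i}$ for $i=1,2$. It follows that $B_A\subseteq\Lambda$, that $V_{A_i}\cap\Lambda=B_{A_i}$, and that $V_{A_1}$ and $V_{A_2}$ are independent modulo $\Lambda$.

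Fix $S_i\subseteq A_i$ and put $V=V_{S_1}+V_{S_2}+U$. For every $Y$ between $U$ and $\Lambda$,
\[
\dim V\leq\dim Y+\sum_{i=1}^2\big(\dim(V_{S_i}+Y_i)-\dim Y_i\big).
\]
We claim that equality holds for $Y=V\cap\Lambda$. Indeed, independence modulo $\Lambda$ gives
\[
\dim V-\dim Y=\sum_{i=1}^2\big(\dim V_{S_i}-\dim(V_{S_i}\cap\Lambda)\big),
\]
and for this $Y$ we have $V_{S_i}\cap\Lambda=V_{S_i}\cap Y_i$. Thus $\dim V$ is the minimum over $Y$ of the right side of the inequality. Multiply by $t$, subtract $x(S_1)+x(S_2)$, and minimize over $S_1$ and $S_2$.
\end{proof}

\begin{theorem}\label{th:width}
Fix $k$ and a finite field $\FF$. Given a matrix over $\FF$ whose matroid $M$ has branch-width at most $k+1$, one can compute the Ehrhart polynomials of $P_M$ and $I_M$ in polynomial time.
\end{theorem}

\begin{proof}
Find a decomposition of width at most $k$. For each node $A$ we tabulate the number of lattice points $x\in tI_{M|A}$ with each profile and each value of $x(A)$. The space $B_A$ has at most $|\FF|^{k^2}$ subspaces, so the table has at most $(tk+1)^{|\FF|^{k^2}}(tn+1)$ entries. At a leaf we fill it in directly.

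At a node with children $A_1$ and $A_2$, every lattice point of $tI_{M|A}$ restricts to lattice points of $tI_{M|A_1}$ and $tI_{M|A_2}$. By Lemma \ref{lem:profile}, the two restricted profiles determine the profile of $x$, through a minimum over the boundedly many subspaces of $\Lambda$. So we run through the pairs of entries of the two tables, compute the resulting profile and coordinate sum, discard the pair unless $\psi_x(0)=0$, and add the product of the two counts to the appropriate entry. The table at the root contains the numbers we want.
\end{proof}

\section{\textsf{the dichotomy}}\label{sec:dichotomy}

The two halves of our argument meet because of the following result.

\begin{theorem}\label{th:grid}\cite{GGW}
For every finite field $\FF$ and every planar graph $H$, the $\FF$-representable matroids with no minor isomorphic to the matroid of $H$ have bounded branch-width.
\end{theorem}

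\begin{theorem}\label{th:dichotomy}
Let $\FF$ be a finite field and let $\CC$ be a minor-closed class of $\FF$-representable matroids, whose members are given by matrices over $\FF$.
\begin{enumerate}
\item[(a)] If $\CC$ contains the matroid of every planar graph, then computing $\vol P_M$ and computing $\vol I_M$ are both $\sP$-hard on $\CC$.
\item[(b)] Otherwise both volumes, and even both Ehrhart polynomials, can be computed in polynomial time on $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
The signed incidence matrix of a graph represents its matroid over every field, so (a) follows from Theorem \ref{th:planar}. In case (b), the members of $\CC$ have bounded branch-width by Theorem \ref{th:grid}, and Theorem \ref{th:width} applies.
\end{proof}

The theorem covers every minor-closed class of graphic, regular, binary or ternary matroids. The finiteness of the field cannot be dropped, as the matroids known as spikes show.

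\begin{prop}\label{prop:spikes}
Computing $\vol P_M$ and computing $\vol I_M$ are $\sP$-hard for matroids of branch-width at most $3$ given by rational matrices.
\end{prop}

\begin{proof}
Given positive integers $a_1,\ldots,a_m,b$ with $m\geq3$, it is $\sP$-hard to count the subsets $X\subseteq[m]$ with $\sum_{i\in X}a_i=b$. Let $e_1,\ldots,e_m$ be the standard basis of $\mathbb Q^m$. Let $M$ be the matroid of the $m$ \emph{legs} $\{e_i,f_i\}$, where $f_i=e_1+\cdots+e_m-(b/a_i)e_i$.

An $m$-subset containing two whole legs is dependent, and an $m$-subset containing exactly one whole leg is a basis. In particular any two legs form a circuit, so $M$ is connected. The remaining $m$-subsets are the transversals of the legs. The transversal that uses $f_i$ exactly for $i\in X$ has determinant
\[
\pm\Big(1-\frac1b\sum_{i\in X}a_i\Big)\prod_{i\in X}\frac b{a_i}.
\]
It has rank $m-1$ if $X$ is a solution and rank $m$ otherwise.

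The rank of any other set $S$ depends only on $S$ and $m$. To see this, let $T$ be a transversal. One exchange turns $T$ into a basis containing a whole leg without decreasing its intersection with $S$: remove an element of $T-S$ if there is one, and otherwise insert an element of $S-T$. So the rank of $S$ is attained on the bases containing a whole leg.

It follows that $\bbeta(M)$ is $(-1)^m$ times the number of solutions, plus a constant depending only on $m$. The constant can be read off from an instance with no solutions. By Corollary \ref{cor:beta} and the Chinese remainder theorem, we can compute $\bbeta(M)$ from either volume on parallel extensions of $M$ of polynomial size.

Finally, in a parallel extension of $M$ we have $\dim B_A\leq2$ whenever $A$ is a union of extended legs or a subset of one. So these matroids have decompositions of width at most $2$.
\end{proof}

We close with the limits of these results.

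\begin{itemize}
\item The hardness concerns exact values. Membership in $P_M$ and $I_M$ can be tested efficiently, so the algorithm of Dyer, Frieze, and Kannan \cite{DFK} approximates both volumes in randomized polynomial time for every matroid with an efficient rank function.

\item In Theorem \ref{th:dichotomy}(b) the degree of the polynomial running time depends on the class $\CC$. We have not determined whether it must.

\item We have no classification over infinite fields. In particular we do not settle the complexity of the volume of a positroid polytope. We also do not treat the truncation flag matroid polytopes of \cite{ABD}.
\end{itemize}

\end{document}
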